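# The sharp dimension of the focal strata of a cut locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma_k$ be the set of points of an $n$-dimensional Finsler manifold reached by a minimizing geodesic that is focal of order at least $k$. Angulo Ardoy and Guijarro proved $\dim_H\Sigma_2\le n-3$ for smooth data and conjectured $\dim_H\Sigma_k\le n-k-1$. We prove the conjecture, with Minkowski dimension in place of Hausdorff dimension. For data of any finite smoothness $r>2$, we show that the optimal bound is exactly
$$n-k-1+\min\Big\{\frac{k}{r-2},\frac{k+1}{r-1}\Big\}.$$
We also extend their description of the cut locus from codimension 3 to every codimension.

## 1. Introduction

### Setting

For real $r>2$, write $r=j+\alpha$ with $j$ an integer and $0<\alpha\le1$, and put $\mathcal C^r=C^{j,\alpha}_{loc}$. For integer $r$ this class contains $C^r$.

Let $M$ be a manifold of dimension $n\ge2$ with a complete, strongly convex Finsler metric, distance $d$ and dual norm $H$. We consider either of two problems.

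* **(a)** $u=d(N,\cdot)$ on $\Omega=M\setminus N$, where $M$ has no boundary and $N$ is a closed submanifold, possibly a point.
* **(b)** $M$ has compact boundary and interior $\Omega$, and $u(x)=\min_{q\in\partial M}(g(q)+d(q,x))$, where $|g(q)-g(q')|\le\kappa\, d(q,q')$ with $\kappa<1$. This is the Lax–Oleinik solution of $H(x,du)=1$, $u|_{\partial M}=g$.

The *data* are the metric (off the zero section) together with $N$ or $(\partial M,g)$.

The characteristic geodesics, lifted to $T^*M$, sweep out an immersed Lagrangian manifold $\Lambda$. Let $R_x\subset\{H(x,\cdot)=1\}$ be the set of terminal covectors of the minimizing geodesics ending at $x$. The *focal space* of $p\in R_x$ is the vertical part of $T_p\Lambda$:
$$E(p)=T_p\Lambda\cap T_x^*M .$$
Its dimension, the *order* of $p$, is the corank of the exponential map, that is, the usual focal or conjugate multiplicity. For $1\le k\le n-1$ put
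$$\Sigma_k=\{x\in\Omega:\ \dim E(p)\ge k\text{ for some }p\in R_x\}.$$
The cut locus is $S=\Sigma_1\cup\{x:\#R_x\ge2\}$. It is the closure of the singular set of $u$. A *cleave point* is a point where $R_x$ consists of two covectors of order $0$.

We write $\mathcal N(A,\varepsilon)$ for the least number of $\varepsilon$-balls covering $A$, and $\overline{\dim}_M$ for upper Minkowski dimension. Recall that $\dim_H\le\overline{\dim}_M$.

### Previous results

For smooth data:

* The Sard–Federer theorem gives $\dim_H\Sigma_k\le n-k$.
* The cleave points form a hypersurface, and the rest of $S$ has Hausdorff dimension at most $n-2$. See Itoh–Tanaka [IT] and Mantegazza–Mennucci [MM], and for Finsler metrics [AG] and, on the focal part, [BP].
* Angulo Ardoy and Guijarro [AG] proved $\dim_H\Sigma_2\le n-3$ and classified the points of $S$ outside a set of dimension $n-3$. In [AG, §2.5] they conjectured $\dim_H\Sigma_k\le n-k-1$. I know of no earlier proof for any $k\ge3$.

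For data of finite smoothness:

* By Alberti–Ambrosio–Cannarsa [AAC], the set where the affine hull of $R_x$ has dimension at least $j$ is countably $(n-j)$-rectifiable.
* For $C^{2,1}$ data, $S$ has locally finite $\mathcal H^{n-1}$ measure [LN, CR]. This fails for $C^{2,\alpha}$ boundaries with $\alpha<1$ [LN].
* For $C^{2,\alpha}$ domains in normed spaces, Crasta and Malusa [CM] proved $\dim_H S\le n-\alpha$.
* Sard-type Hausdorff measure estimates for focal points appear in [CMS, MM, Me].

### New results

Put
$$s(n,k,r)=n-k-1+\min\Big\{\frac{k}{r-2},\ \frac{k+1}{r-1}\Big\}.$$
The first entry is the minimum exactly when $k\le r-2$.

**Theorem A.** *Let the data be $\mathcal C^r$ with $r>2$, let $1\le k\le n-1$, and let $\mathcal K\subset\Omega$ be compact. Then*
$$\mathcal N(\Sigma_k\cap\mathcal K,\varepsilon)\le C\varepsilon^{-s(n,k,r)}\qquad(0<\varepsilon<1).$$
*In particular, for smooth data, $\overline{\dim}_M(\Sigma_k\cap\mathcal K)\le n-k-1$, and the conjecture of [AG] holds.*

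**Theorem B.** *For all $1\le k\le n-1$ and $r>2$ there is a bounded domain in Euclidean $\mathbb R^n$ with $\mathcal C^r$ boundary such that, for the distance to the boundary,*
$$\dim_H\Sigma_k=s(n,k,r).$$
*If $r$ is an integer, the boundary can be taken $C^r$. There is also a $C^\infty$ domain for which $\Sigma_k$ does not have $\sigma$-finite $\mathcal H^{n-k-1}$ measure.*

**Corollary.** *For $\mathcal C^r$ data, the non-cleave points of $S$ form a set of Hausdorff dimension at most $s(n,1,r)$. For $C^{2,\alpha}$ data with $0<\alpha<1$,*
$$\dim_H S\le n-\frac{2\alpha}{1+\alpha}.$$
*Both bounds are attained.*

The last bound is strictly smaller than the bound $n-\alpha$ of [CM].

The next theorem takes all minimizing geodesics into account at once. For $x\in S$ let $\mathfrak A_x\subset T^*_xM$ be the affine hull of $\bigcup_{p\in R_x}(p+E(p))$, and put
$$c(x)=\begin{cases}\dim\mathfrak A_x,&\#R_x\ge2,\\ \dim\mathfrak A_x+1,&\#R_x=1.\end{cases}$$
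The space $E(p)$ is tangent at $p$ to the strictly convex hypersurface $\{H(x,\cdot)=1\}$. Hence $c(x)\ge1+\dim E(p)$ for every $p\in R_x$, and $c(x)=1$ exactly at cleave points.

**Theorem C.** *Let the data be smooth.*

1. *For $1\le j\le n$, we have $\dim_H\{x\in S:c(x)\ge j\}\le n-j$.*
2. *In every compact subset of $\Omega$, the non-cleave points of $S$ have upper Minkowski dimension at most $n-2$.*

Thus, at points of $S$ outside a set of codimension $j$, all orders are at most $j-2$, and a single affine $(j-1)$-plane contains all minimizing covectors together with their focal spaces. For $j=3$ this recovers the list of types in [AG] and adds a coplanarity constraint on the focal directions.

The paper [AG] also treats *balanced split loci*, whose geodesics need not minimize. The conjectured bound holds for these too.

**Theorem D.** *Let $S$ be any balanced split locus for the characteristics of problem (b), with smooth data. Define $\Sigma_k$ using the limit sets $R_x$ of $S$. Then $\dim_H\Sigma_k\le n-k-1$.*

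The definitions in [AG] also allow initial vector fields that come from no boundary value problem. Those are not considered here.

The upper bounds use Yomdin's method of replacing a function by its Taylor polynomials and counting semialgebraic sets [Y]. The geometric input is that, at a minimum, the cubic term vanishes on the kernel of the Hessian. This is related to the "type 4" case in [AG]. The sharp exponent comes from measuring the directions along and across the geodesic at different scales.

## 2. A local model

We use the following standard facts; see [MM, LN, CR].

* The set $\mathcal R=\{(x,p):p\in R_x\}$ is closed in $T^*\Omega$, and so is compact over compact sets.
* The set $S$ is closed in $\Omega$, and a minimizing geodesic meets it at most at its endpoint.
* On $\Omega\setminus S$, the function $u$ is $\mathcal C^r$ and $R_x=\{du(x)\}$.
* The distance $d(y,x)$ is $\mathcal C^r$ for nearby points $y\ne x$.

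The Hölder regularity follows from the inverse function theorem: the flow of $H$ is $\mathcal C^{r-1}$, and hence so are the differentials of $u$ and $d$.

Put $m=n-1$. Subscripts denote derivatives. We regard $f_{xy}$ as a map $\mathbb R^m\to T_x^*M$, with transpose $f_{yx}$.

**Lemma 1.** *Let $(\bar x,\bar p)\in\mathcal R$. There is a $\mathcal C^r$ function $f(x,y)$ near $(\bar x,0)\in M\times\mathbb R^m$, with $f_x(\bar x,0)=\bar p$, such that:*

1. *$H(x,f_x)=1$, and $f_{xy}$ is injective.*
2. *Every $(x,p)\in\mathcal R$ near $(\bar x,\bar p)$ has the form $(x,f_x(x,y))$, where $y$ is near $0$ and $f(x,y)=u(x)=\min f(x,\cdot)$.*
3. *Locally $\Lambda=\{(x,f_x):f_y=0\}$, and $E(f_x)=f_{xy}(\ker f_{yy})$.*

*Proof.* Choose $q$ slightly before $\bar x$ on the geodesic of $\bar p$. Let $Y$ be a small smooth hypersurface through $q$, transverse to the geodesic and disjoint from $S$, with coordinates $y$ centred at $q$. Put
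$$f(x,y)=u(y)+d(y,x)\ge u(x).$$
Then $f_x(x,y)$ is the terminal covector of the short geodesic from $y$ to $x$. The map $y\mapsto f_x(x,y)$ has a $C^1$ inverse on the unit cosphere: follow the geodesic backwards until it crosses $Y$. This proves 1. If $p\in R_x$, the crossing point lies on a minimizing geodesic to $x$, which proves 2.

The equation $f_y=0$ says that $du(y)$ and the initial covector of the geodesic from $y$ to $x$ agree on $T_yY$. Both are unit covectors near $du(q)$, so by transversality this holds exactly when they are equal. This gives the description of $\Lambda$. Since $f_{yx}$ is onto, the tangent space of $\{f_y=0\}$ is $\{(\xi,\eta):f_{yx}\xi+f_{yy}\eta=0\}$. Setting $\xi=0$ gives the formula for $E$. ∎

From now on we work in coordinates, on a small compact neighbourhood of $(\bar x,0)$. Let $X=H_p(x,f_x)$ be the velocity of the geodesic at $x$. Differentiating $H(x,f_x)=1$ in $y$ gives
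$$\ker f_{yx}=\mathbb RX.\tag{1}$$
If $r>3$, a second differentiation shows that
$$b(v,w):=-f_{xyy}(X,v,w)=H_{pp}(f_{xy}v,f_{xy}w)\quad\text{is positive definite.}\tag{2}$$
By (1), (2) and compactness,
$$|\xi|\le C\big(|f_{yx}\xi|+|f_{xyy}(\xi,v,v)|\big)\qquad(\xi\in\mathbb R^n,\ |v|=1).\tag{3}$$

Let $Z_k$ be the set of $(x,y)$ in our neighbourhood such that $y$ minimizes $f(x,\cdot)$ and $\dim\ker f_{yy}\ge k$. If $r>3$, then on $Z_k$
$$f_{yyy}(v_1,v_2,v_3)=0\qquad(v_1,v_2,v_3\in\ker f_{yy}).\tag{4}$$
Indeed, for $v$ in the kernel and both signs of $t$,
$$0\le f(x,y+tv)-f(x,y)=\tfrac16t^3f_{yyy}(v,v,v)+o(|t|^3).$$
So $f_{yyy}(v,v,v)=0$, and (4) follows by polarization.

**Lemma 2.** *With $\beta=\min\{1,r-2\}$, we have $\mathcal N(Z_1,\delta)\le C\delta^{-m+\beta-1}$ for $0<\delta<1$.*

*Proof.* Let $x(y,t)$ be the point at time $t$ on the geodesic leaving $y$ with covector $du(y)$. The Lipschitz map $(y,t)\mapsto(x(y,t),y)$ parametrizes $\{f_y=0\}$.

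Strong convexity gives $(p'-p)\cdot H_p(x,p)\le-c|p'-p|^2$ for unit covectors $p,p'$. Since $f_{xy}$ is injective, it follows that
$$\partial_t\big[f(x(y,t),y')-f(x(y,t),y)\big]\le-c'|y'-y|^2 .$$
Integrate over $[t,t']$, put $y'=y+hv$, divide by $h^2$ and let $h\to0$. This yields
$$f_{yy}(x(y,t'),y)\le f_{yy}(x(y,t),y)-2c'(t'-t)I\qquad(t<t').$$
So the least eigenvalue $\lambda(y,t)$ of $f_{yy}(x(y,t),y)$ decreases in $t$ at rate at least $2c'$. It is also $\beta$-Hölder in $y$, and it vanishes on $Z_1$. Hence any two points of $Z_1$ satisfy $|t-t'|\le C|y-y'|^\beta$.

Over each of $C\delta^{-m}$ cubes of side $\delta$ in the $y$ variable, $t$ therefore ranges in an interval of length $C\delta^\beta$. ∎

## 3. Two covering lemmas

The *complexity* of a semialgebraic set is a bound on the number of variables and on the number and degrees of the polynomials describing it. It does not involve their coefficients. We use the following standard facts [vdD].

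* Sets defined by a fixed first-order formula from sets of bounded complexity have bounded complexity.
* Sets of bounded complexity have boundedly many connected components.
* A semialgebraic surjection of bounded complexity has a section of bounded complexity.
* A semialgebraic map on a subset of $\mathbb R^i$ is $C^1$ on an open set of full measure in its domain.

Let $\pi:\mathbb R^n\times\mathbb R^l\to\mathbb R^n$ be the projection.

**Lemma 3.** *Let $R,C_0\ge1$, let $\nu\ge0$ be an integer, and let $A\subset[-R,R]^n\times[-C_0,C_0]^l$ be semialgebraic. Suppose that each $z\in A$ has a linear subspace $W_z\subset\mathbb R^n\times\mathbb R^l$ of codimension at most $\nu$ such that*
$$|\xi|\le C_0|\zeta|$$
*whenever $(\xi,\zeta)\in W_z$ is the velocity at $z$ of a $C^1$ curve in $A$. Then*
$$\mathcal N(\pi A,1)\le CR^\nu,$$
*where $C$ depends only on $C_0$ and the complexity of $A$.*

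*Proof.* Put $B=\pi A$. For $I\subset\{1,\dots,n\}$, let $\pi_I$ be the corresponding coordinate projection. We first prove an inequality of Vitushkin–Ivanov type:
$$\mathcal N(B,1)\le C\sum_I\operatorname{vol}_{|I|}(\pi_IB),\tag{5}$$
where the term $I=\emptyset$ is $1$.

Take a translate of the unit grid. In each closed cube meeting $B$, choose a face of least dimension that meets $B$, allowing the cube itself. Then $B$ misses the relative boundary of this face. So the relative interior of the face contains a whole component of $B\cap L$, where $L$ is the affine span of the face.

Here $L=\pi_I^{-1}(a)$ for some $I$ and some point $a\in\pi_IB$ of the projected lattice. Each $B\cap L$ has boundedly many components, and each face belongs to at most $2^n$ cubes. The number of cubes meeting $B$ is therefore at most $C$ times the total number of projected lattice points in the sets $\pi_IB$. Averaging over translations of the grid gives (5).

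The terms of (5) with $|I|\le\nu$ are at most $CR^\nu$. Let $i=|I|>\nu$, and choose a section $a\mapsto(x(a),\sigma(a))\in A$ of bounded complexity over $\pi_IB$. For almost every $a$, the hypothesis gives a subspace of $\mathbb R^I$ of dimension at least $i-\nu$ on which
$$|h|\le|Dx(a)h|\le C_0|D\sigma(a)h|.$$
Thus $D\sigma(a)$ has $i-\nu$ singular values at least $1/C_0$. By the Cauchy–Binet formula, the absolute values of its minors of size $i-\nu$ sum to at least $C_0^{\nu-i}$.

Up to sign, the minor with rows $J$ and columns $I'$ is the Jacobian of the map
$$a\mapsto(a_{I\setminus I'},\sigma_J(a))\in[-R,R]^\nu\times[-C_0,C_0]^{i-\nu}.$$
Regular points of this map are isolated in their fibres, so each fibre contains boundedly many of them. By the area formula, the integral of the absolute value of the minor is at most $CR^\nu$. Summing over the minors gives $\operatorname{vol}_i(\pi_IB)\le CR^\nu$. ∎

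For smooth data we will use the following form of the quantitative Sard theorem.

**Lemma 4.** *Let $\mathcal X\subset\mathbb R^n\times\mathbb R^l$ be a semialgebraic $C^1$ submanifold, not necessarily closed. Let $Z\subset\mathcal X$ be bounded, and let $G$ be a vector-valued map, smooth near $\overline Z$, that vanishes on $Z$. Suppose there is $C_0$ such that each $z\in Z$ has a subspace $W_z\subset\mathbb R^n\times\mathbb R^l$ of codimension at most $\nu$ with*
$$|\xi|\le C_0|dG_z(\xi,\eta)|\qquad\text{for }(\xi,\eta)\in W_z\cap T_z\mathcal X .$$
*Then $\overline{\dim}_M\pi Z\le\nu$.*

*Proof.* Fix an integer $D\ge1$, and put $\varepsilon=\delta^D$ with $\delta$ small. Cover $Z$ by $C\delta^{-n-l}$ balls of radius $\delta$ centred on $Z$. On one such ball, the Taylor polynomial $Q$ of $G$ of degree $D$ satisfies $|G-Q|+|dG-dQ|\le C\varepsilon$.

Consider the points $z=(x,y)$ of $\mathcal X$ in this ball for which $|Q(z)|\le C\varepsilon$ and there is a subspace $W$ of codimension at most $\nu$ with
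$$|\xi|\le C_0|dQ_z(\xi,\eta)|+C_0C\varepsilon|(\xi,\eta)|\quad\text{on }W\cap T_z\mathcal X.$$
They form a semialgebraic set, of complexity independent of the ball and of $\delta$, which contains the points of $Z$ in the ball. Its image under
$$z\mapsto\big(x/\varepsilon;\ z,\ Q(z)/\varepsilon\big)$$
satisfies the hypothesis of Lemma 3 with $R=C/\varepsilon$. Summing over the balls gives $\mathcal N(\pi Z,\varepsilon)\le C_D\,\varepsilon^{-\nu-(n+l)/D}$. Now let $D\to\infty$. ∎

In particular, Lemma 4 applies with $\nu=n-j$ under the following condition:

> $(\ast)$ At each $z\in Z$, we have $dG_z(\xi,\eta)=\partial_xG\,\xi$ on $T_z\mathcal X$, and $\partial_xG$ has $j$ singular values bounded below by a fixed positive constant.

Indeed, define $W_z$ by requiring $\xi$ to lie in the span of the corresponding $j$ singular vectors.

## 4. Proof of Theorem A

Put $\nu=n-k-1=m-k$. By Lemma 1 and the compactness of $\mathcal R$ over $\mathcal K$, it suffices to estimate $\mathcal N(\pi Z_k,\varepsilon)$ in one local model, for small $\varepsilon$.

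By Lemma 2, we can cover $Z_k$ by $C\delta^{-m+\beta-1}$ balls of radius $\delta$ centred on $Z_k$. Fix one such ball $\mathcal B$, with centre $(x_0,y_0)$. All constants below are independent of $\mathcal B$ and $\delta$.

### The case $2<r\le3$

Let $K$ be a $k$-dimensional subspace of $\ker f_{yy}(x_0,y_0)$. For $(x,y)\in Z_k\cap\mathcal B$ and a unit vector $v\in K$, Taylor expansion of $f_y(x,y)\cdot v=0$ gives
$$|f_{xy}(x_0,y_0)(x-x_0,v)|\le C\delta^{r-1}.$$
Put $\varepsilon=\delta^{r-1}$. Since $f_{xy}$ is uniformly injective, $x$ lies within $C\varepsilon$ of a fixed affine subspace of dimension $n-k=\nu+1$. Summing over the balls,
$$\mathcal N(\pi Z_k,\varepsilon)\le C\delta^{-m+r-3}(\delta/\varepsilon)^{\nu+1}=C\varepsilon^{-\nu-\frac{k+1}{r-1}}.$$
This is the claimed bound, because $k\ge r-2$.

### The case $r>3$

Now there are $C\delta^{-m}$ balls. Let $P$ be the Taylor polynomial of $f$ at $(x_0,y_0)$ of degree $\lceil r\rceil-1$. On $\mathcal B$,
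$$|D^i(f-P)|\le C\delta^{r-i}\qquad(0\le i\le3).\tag{6}$$
In particular, (3) also holds for $P$ on $\mathcal B$ when $\delta$ is small.

Let $A_0$ be the set of $(x,y,v)$ with $(x,y)\in\mathcal B$ and $|v|=1$ for which there is a $k$-dimensional subspace $K\ni v$ such that, for all $w\in K$,
$$|P_y|\le C\delta^{r-1},\qquad|P_{yy}w|\le C\delta^{r-2}|w|,\qquad|P_{yyy}(v,v,w)|\le C\delta^{r-3}|w|.\tag{7}$$
This set is semialgebraic, of bounded complexity. By (4) and (6), its projection to the $(x,y)$ variables contains $Z_k\cap\mathcal B$. The polynomial map
$$\sigma(x,y,v)=\Big(\frac{y-y_0}{\delta},\ v,\ \frac{P_y}{\delta^{r-1}},\ \frac{P_{yy}(v,v)}{\delta^{r-2}}\Big)$$
is uniformly bounded on $A_0$.

Fix a point of $A_0$ and a subspace $K$ as in (7). Consider a $C^1$ curve through this point whose velocity there satisfies $\dot y\in K$. This is a linear condition of codimension $\nu$. We have $|\dot y|\le\delta|\dot\sigma|$ and $|\dot v|\le|\dot\sigma|$. By the chain rule and (7),
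$$P_{yx}\dot x=\tfrac{d}{dt}P_y-P_{yy}\dot y=O(\delta^{r-1}|\dot\sigma|)\tag{8}$$
and
$$P_{xyy}(\dot x,v,v)=\tfrac d{dt}\big[P_{yy}(v,v)\big]-P_{yyy}(v,v,\dot y)-2P_{yy}(v,\dot v)=O(\delta^{r-2}|\dot\sigma|).$$
Inequality (3) for $P$ now gives
$$|\dot x|\le C\delta^{r-2}|\dot\sigma|.\tag{9}$$
Let $L=f_{yx}(x_0,y_0)$. Since $|L-P_{yx}|\le C\delta$ on $\mathcal B$, (8) and (9) give a better estimate across the geodesic:
$$|L\dot x|\le C\delta^{r-1}|\dot\sigma|.\tag{10}$$

We apply Lemma 3 to
$$A=\{(T(x-x_0),\sigma(x,y,v)):(x,y,v)\in A_0\}$$
for two invertible linear maps $T$. In both cases $x,y,v$ are affine functions of the coordinates on $A$. So $C^1$ curves in $A$ come from $C^1$ curves in $A_0$, and the condition $\dot y\in K$ defines the subspace $W$. It remains to check that $|T\dot x|\le C|\dot\sigma|$.

*First scale.* Take $T=\delta^{2-r}I$. By (9), Lemma 3 applies with $R=\delta^{3-r}$. Put $\varepsilon=\delta^{r-2}$ and sum over the balls:
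$$\mathcal N(\pi Z_k,\varepsilon)\le C\delta^{-m}\delta^{(3-r)\nu}=C\varepsilon^{-\nu-\frac k{r-2}}.$$

*Second scale.* Let $p_0=f_x(x_0,y_0)$. Since $p_0(X)=1$, (1) shows that $\xi\mapsto(L\xi,p_0(\xi))$ is uniformly invertible. Take
$$T\xi=\big(\delta^{1-r}L\xi,\ \delta^{2-r}p_0(\xi)\big).$$
By (9) and (10), Lemma 3 applies with $R=C\delta^{2-r}$. The preimage under $T$ of a unit ball is covered by $C\delta^{-1}$ balls of radius $\varepsilon=\delta^{r-1}$. Hence
$$\mathcal N(\pi Z_k,\varepsilon)\le C\delta^{-m}\,\delta^{(2-r)\nu}\,\delta^{-1}=C\varepsilon^{-\nu-\frac{k+1}{r-1}}.$$

Each of the two estimates holds for every small $\varepsilon$, which proves the bound. For smooth data, let $r\to\infty$. ∎

## 5. Proof of Theorem B and the Corollary

Put $\gamma=\min\{k/(r-2),(k+1)/(r-1)\}$ and $\nu=n-k-1$. By Theorem A, it suffices to construct a domain with $\dim_H\Sigma_k\ge\nu+\gamma$.

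**Step 1: a function with many osculating paraboloids below it.** Let $\delta_i=100^{-i^2}$. Build a tree of points $y_Q\in\mathbb R^k$ with root $0$ at level $0$. Give each vertex $Q$ of level $i-1$ the same number
$$b_i\ge\max\{2,\ c(\delta_{i-1}/\delta_i)^k\}$$
of children $Q'$, where $c=c(k)>0$. Choose them so that the closed balls $\overline B(y_{Q'},2\delta_i)$ are disjoint and lie in $B(y_Q,\delta_{i-1}/2)$. Each branch $\omega=(Q_1,Q_2,\dots)$ determines a point $y_\omega$ with $|y_\omega-y_{Q_i}|<\delta_i/2$ for all $i$.

Fix $\psi\in C_c^\infty(B(0,2))$ with $\psi\ge\max\{0,1-|y|^2\}$ everywhere and $\psi=1-|y|^2$ on $B(0,1/2)$. Put $a_i=2^{-i}\delta_i^{r-2}$. Given numbers $\tau_Q\in[1,2]$, define, for $Q$ of level $i\ge1$,
$$w_Q(y)=\tau_Qa_i\delta_i^2\,\psi\Big(\frac{y-y_Q}{\delta_i}\Big),\qquad P_Q(y)=\tau_Qa_i\big(\delta_i^2-|y-y_Q|^2\big).$$
Set $w=\sum_Qw_Q$ and $P_\omega=\sum_iP_{Q_i}$.

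The functions $w_Q$ of level $i$ have disjoint supports, and their derivatives of order $l$ are $O(2^{-i}\delta_i^{r-l})$. By interpolation, their sum has $\mathcal C^r$ norm $O(2^{-i})$. So $w$ is a compactly supported $\mathcal C^r$ function, and it is $C^r$ if $r$ is an integer.

The sum of level $i$ is at least $P_{Q_i}$ everywhere, and equals $P_{Q_i}$ near $y_\omega$. Therefore
$$w\ge P_\omega\ \text{ on }\mathbb R^k,\qquad w\text{ and }P_\omega\text{ have the same 2-jet at }y_\omega.\tag{11}$$

**Step 2: the dimension of the set of paraboloids.** Each $P_\omega$ has the form $c_0+c_1\cdot y+c_2|y|^2$. Give such polynomials the Euclidean norm of their coefficients, and let $\mathcal P=\{P_\omega\}$.

Suppose $\omega$ and $\omega'$ first differ at level $i$, and put $\Delta=P_\omega-P_{\omega'}$. For $l\ge i$ we have $P_{Q_l}(y_\omega)\ge\frac34a_l\delta_l^2$ and $P_{Q'_l}(y_\omega)\le0$, and symmetrically at $y_{\omega'}$. Hence $\Delta(y_\omega)-\Delta(y_{\omega'})\ge a_i\delta_i^2$. The two points lie in the unit ball, at distance at most $\delta_{i-1}$. So
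$$\|\Delta\|\ge\rho_i:=c\,a_i\delta_i^2/\delta_{i-1}.\tag{12}$$
As $i\to\infty$, we have $a_i=\delta_i^{r-2+o(1)}$ and $\rho_i=\delta_i^{r-1+o(1)}$.

Now choose the $\tau_Q$ independently and uniformly in $[1,2]$. The coefficient of $|y|^2$ in $\Delta$ is $-a_i\tau_{Q_i}$ plus a variable independent of $\tau_{Q_i}$. Its density is therefore at most $1/a_i$. Together with (12), this gives
$$\mathbb E\|\Delta\|^{-t}\le\begin{cases}C_t\,a_i^{-t},&0<t<1,\\ C_t\,a_i^{-1}\rho_i^{1-t},&t>1.\end{cases}$$

Let $\mu$ be the uniform probability measure on branches. The pairs that first differ at level $i$ have $\mu\times\mu$ measure at most $(b_1\cdots b_{i-1})^{-1}\le\delta_i^{k-o(1)}$. Thus
$$\mathbb E\iint\|P_\omega-P_{\omega'}\|^{-t}\,d\mu\,d\mu\le
\begin{cases}C_t\sum_i\delta_i^{\,k-(r-2)t-o(1)},&0<t<1,\\[2pt] C_t\sum_i\delta_i^{\,k+1-(r-1)t-o(1)},&t>1.\end{cases}$$
If $k\le r-2$, then $\gamma=k/(r-2)\le1$, and the first series converges for $0<t<\gamma$. If $k>r-2$, then $\gamma=(k+1)/(r-1)>1$, and the second converges for $1<t<\gamma$. By the energy criterion [F, Ch. 4], $\dim_H\mathcal P\ge\gamma$ almost surely. Fix such a choice of the $\tau_Q$.

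**Step 3: a convex body in $\mathbb R^{k+1}$.** Let $\theta(y)=(2y,1-|y|^2)/(1+|y|^2)\in S^k$. Then
$$\frac{c_0+c_1\cdot y+c_2|y|^2}{1+|y|^2}=\varrho+z\cdot\theta(y),\qquad\varrho=\frac{c_0+c_2}2,\quad z=\frac{(c_1,\ c_0-c_2)}2 .$$
Let $(\varrho_\omega,z_\omega)$ correspond to $P_\omega$ under this linear isomorphism. Define $h$ on $S^k$ by
$$h(\theta(y))=1+\eta\,\frac{w(y)}{1+|y|^2},$$
with $h=1$ at the missing pole.

For small $\eta>0$ we have $\nabla^2h+hI>0$. So $h$ is the support function of a convex body $D$, whose principal radii of curvature are the eigenvalues of $\nabla^2h+hI$ [Sc, §2.5]. The $\mathcal C^{r-1}$ embedding $\theta\mapsto h\theta+\nabla h$ parametrizes $\partial D$ by its unit normal. The normal is therefore $\mathcal C^{r-1}$, and so $\partial D$ is $\mathcal C^r$. In the same way, $\partial D$ is $C^r$ if $r$ is an integer.

Consider the ball with centre $\eta z_\omega$ and radius $1+\eta\varrho_\omega$, which is positive for small $\eta$. By (11), its support function is at most $h$ and agrees with $h$ to second order at $\theta(y_\omega)$. So the ball lies in $D$ and touches $\partial D$ at a point where all $k$ principal radii equal its radius. Hence
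$$\eta z_\omega\in\Sigma_k,\qquad u(\eta z_\omega)=1+\eta\varrho_\omega .$$
Since $u$ is 1-Lipschitz, $|\varrho_\omega-\varrho_{\omega'}|\le|z_\omega-z_{\omega'}|$. The map $P_\omega\mapsto z_\omega$ is therefore bi-Lipschitz. This settles the case $\nu=0$.

**Step 4: rotation.** If $\nu\ge1$, translate $D$ into $(0,\infty)\times\mathbb R^k$ and put
$$\Omega=\{(x',x'')\in\mathbb R^{\nu+1}\times\mathbb R^k:\ (|x'|,x'')\in\operatorname{int}D\}.$$
The map $(x',x'')\mapsto(|x'|,x'')$ is 1-Lipschitz. So every rotated centre from Step 3 is the centre of an inscribed $n$-ball of the same radius. At the contact point, the $k$ principal curvatures along the meridian are those of $\partial D$. Thus $\Sigma_k$ contains a bi-Lipschitz copy of $\mathcal P\times S^\nu$, which has Hausdorff dimension at least $\gamma+\nu$ [F, Ch. 7].

**The smooth example.** Take instead $a_i=\delta_i^{\,i}$ and $\tau_Q=1$. Then $w$ is smooth, and $\mathcal P$ is uncountable by (12). So $\Sigma_k$ contains uncountably many disjoint $\nu$-spheres, or uncountably many points if $\nu=0$. Its $\mathcal H^\nu$ measure is not $\sigma$-finite. ∎

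**Proof of the Corollary.** A non-cleave point of $S\setminus\Sigma_1$ has at least three minimizing covectors, and by strict convexity these are not collinear. By [AAC], such points form a set of dimension at most $n-2$, and $\dim_H(S\setminus\Sigma_1)\le n-1$. Now apply Theorems A and B with $k=1$, noting that
$$s(n,1,2+\alpha)=n-\frac{2\alpha}{1+\alpha}\ge n-1.\qquad∎$$

## 6. Proof of Theorem C

### Part 1

Points of $S$ with $\#R_x=1$ and $c(x)\ge j$ lie in $\Sigma_{\max\{1,j-1\}}$, so Theorem A applies to them.

Suppose $\#R_x\ge2$ and $c(x)\ge j$. Fix a countable cover of $\mathcal R$ by local models, and choose $p_0\in R_x$. The direction space of $\mathfrak A_x$ is spanned by the differences $p-p_0$ and the spaces $E(p)$, for $p\in R_x$. So there are $p_1,\dots,p_j\in R_x$, possibly with repetitions, and independent covectors $\lambda_1,\dots,\lambda_j$ such that for each $i$
$$\lambda_i=p_i-p_0\qquad\text{or}\qquad\lambda_i\in E(p_i).$$

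Write $p_i=f^i_x(x,y_i)$ in a local model $f^i$. In the second case, write $\lambda_i=f^i_{xy}v_i$ with $f^i_{yy}v_i=0$. In the two cases define, respectively,
$$G_i=f^i(x,y_i)-f^0(x,y_0)\qquad\text{or}\qquad G_i=f^i_y(x,y_i)\cdot v_i .$$
Regard $G=(G_1,\dots,G_j)$ as a function of the independent variables $x$, $(y_i)$ and $(v_i)$. At the chosen point, $G=0$, all derivatives of $G$ in the $y$ and $v$ variables vanish, and $\partial_xG_i=\lambda_i$.

There are countably many choices of models and cases. For each choice, the chosen points form a countable union of sets that are relatively compact in the domain of $G$ and on which the $j$-th singular value of $\partial_xG$ is bounded below. Each such set satisfies $(\ast)$, with $\mathcal X$ the whole space. Lemma 4 proves Part 1.

### Part 2

By Theorem A, it suffices to treat points with three distinct covectors $p_1,p_2,p_3\in R_x$. Minkowski dimension does not allow countable decompositions, so we need estimates that stay uniform as the covectors collide.

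The set of all $(x,p_1,p_2,p_3)$ with $x$ in a compact set and $p_i\in R_x$, with coincidences allowed, is compact. It is therefore enough to treat the distinct triples near one of its points $(\bar x,\bar p_1,\bar p_2,\bar p_3)$. Choose local models $f^i$ at $(\bar x,\bar p_i)$, using the same model for equal $\bar p_i$. Put $f=f^1$ and
$$\phi_a=f^a(x,y_a)-f(x,y_1)\qquad(a=2,3).$$
At the triples in question, $\phi_2$, $\phi_3$ and their first derivatives in the $y$ variables vanish.

In each case below, $\mathcal X$ is the product of $\mathbb R^n$ with the graph of some bounded, smooth, semialgebraic auxiliary functions of $y=(y_1,y_2,y_3)$. The map $G$ is smooth when the auxiliary quantities are treated as independent variables. On $\mathcal X$, it is a linear combination of $\phi_2$ and $\phi_3$ with coefficients smooth in $y$.

It follows that, at our triples, $G=0$ and $dG(\xi,\eta)=\partial_xG\,\xi$ on $T\mathcal X$. To obtain $(\ast)$ with $j=2$, we only need to bound two singular values of $\partial_xG$ from below.

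*Case 1: the $\bar p_i$ are distinct.* Take $G=(\phi_2,\phi_3)$, with no auxiliary variables. The covectors $\bar p_2-\bar p_1$ and $\bar p_3-\bar p_1$ are independent by strict convexity.

*Case 2: $\bar p_1=\bar p_2\ne\bar p_3$, after relabelling.* On $\{y_1\ne y_2\}$ use the auxiliary variable $e=(y_2-y_1)/|y_2-y_1|$. Put
$$U=\int_0^1f_y\big(x,y_1+s(y_2-y_1)\big)\,ds,\qquad G=(U\cdot e,\ \phi_3).$$
On $\mathcal X$ we have $U\cdot e=\phi_2/|y_2-y_1|$. The rows of $\partial_xG$ are uniformly close to $f_{xy}(\bar x,0)e$ and $\bar p_3-\bar p_1$. The first of these has norm bounded below and annihilates $H_p(\bar x,\bar p_1)$. The second does not annihilate that vector, by strict convexity. So the rows are uniformly independent.

*Case 3: $\bar p_1=\bar p_2=\bar p_3$.* Make a linear change of $y$ so that the form $b$ in (2) is the Euclidean product at $(\bar x,0)$. Label each triple so that the smallest angle of the possibly degenerate triangle $y_1y_2y_3$ is at $y_3$. The unit vectors $e_a=(y_3-y_a)/|y_3-y_a|$, for $a=1,2$, then satisfy $e_1\cdot e_2\ge\frac12$.

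Let $U$ be as in Case 2, and put
$$V=\int_0^1\!\!\int_0^sf_{yy}\big(x,\ y_1+s(y_2-y_1)+t(y_3-y_2)\big)(e_1,e_2)\,dt\,ds .$$
The fundamental theorem of calculus gives the Newton–Kergin interpolation identities
$$\phi_2=U\cdot(y_2-y_1),\qquad\phi_3=U\cdot(y_3-y_1)+|y_3-y_1|\,|y_3-y_2|\,V .$$
Let $\Pi$ be the orthogonal projection of $\mathbb R^m\times\mathbb R$ onto the plane spanned by
$$(y_2-y_1,\ 0)\quad\text{and}\quad\big(y_3-y_1,\ |y_3-y_1|\,|y_3-y_2|\big).$$
These vectors are independent when the $y_i$ are distinct. Use $(e_1,e_2,\Pi)$ as auxiliary variables over the distinct triples, and put $G=\Pi(U,V)$. By the two identities, $G$ has the required form on $\mathcal X$.

The map $\partial_x(U,V)$ is uniformly close to
$$\xi\mapsto\big(f_{yx}\xi,\ \tfrac12f_{xyy}(\xi,e_1,e_2)\big)\Big|_{(\bar x,0)} .$$
This map is uniformly invertible, by (1) and because $b(e_1,e_2)\ge\frac12$. Since $\Pi$ is an orthogonal projection of rank 2, the map $\partial_xG$ has two singular values bounded below.

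In all three cases, Lemma 4 gives upper Minkowski dimension at most $n-2$. ∎

## 7. Proof of Theorem D

We recall what is needed from [AG, §§4, 8] and [AG2, §§2–3], written in terms of covectors. In problem (b), $\Lambda$ is an embedded Lagrangian submanifold, and focal points are isolated along each characteristic. A split locus assigns to each $x$ a nonempty set $R_x\subset\Lambda\cap T^*_xM$, and this assignment has closed graph.

The split locus is *balanced* if the following holds. Whenever $x_i\to x$, $(x-x_i)/|x-x_i|\to\xi$ and $R_{x_i}\ni p_i\to p'$, we have $p'(\xi)=\max_{p\in R_x}p(\xi)$. By strict convexity, this implies:

> $(\ast\ast)$ If $p\in R_x$, $x_i\to x$, and the direction of $x-x_i$ tends to that of $H_p(x,p)$, then every sequence $p_i\in R_{x_i}$ tends to $p$.

The construction of Lemma 1 works at any point of $\Lambda$ over $\Omega$. Take $q$ non-focal, and replace $u$ by a local solution whose differential has that sheet of $\Lambda$ as its graph. Parts 1 and 3 of the lemma, and formulas (1) and (2), remain valid. Minimality, which gave (4), is no longer available. We replace it by the following claim, whose proof follows the "type 1" argument of [AG].

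Let $f_y(x_0,y_0)=0$ and $p=f_x(x_0,y_0)\in R_{x_0}$, and suppose $K=\ker f_{yy}(x_0,y_0)$ has dimension at least $k$. Derivatives below are taken at $(x_0,y_0)$.

**Claim.** *There is no $w\in K$ for which $f_{yyy}(w,\cdot,\cdot)$ is positive definite on $K$.*

*Proof.* Suppose there is such a $w$. Let $(x_0+h,\ y_0+v+v')$ be a nearby zero of $f_y$, with $v\in K$ and $v'\perp K$. The $K^\perp$ component of the equation $f_y=0$ gives $|v'|\le C(|h|+|v|^2)$. Pairing the equation with $w$ then gives
$$0=f_{xy}(h,w)+\tfrac12f_{yyy}(w,v,v)+O\big(|h|^2+|h||v|+|v|^3\big).$$
By positive definiteness, $f_{xy}(h,w)\le C|h|^2$.

Choose $\zeta$ with $f_{xy}(\zeta,w)=1$, and put $h=-tX+t^{3/2}\zeta$. By (1), $f_{xy}(h,w)=t^{3/2}$, which exceeds $C|h|^2$ for small $t>0$. So a fixed neighbourhood of $(x_0,p)$ in $\Lambda$ contains no covector over $x_0+h$. Letting $t\to0$ contradicts $(\ast\ast)$. ∎

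By the claim and (2), the form $b|_K$ does not belong to the linear space $\{f_{yyy}(w,\cdot,\cdot)|_K:w\in K\}$. Some linear functional on bilinear forms therefore vanishes on this space but not on $b|_K$. In other words, there are $v_i,v_i'\in K$, for $1\le i\le m$, with
$$\sum_if_{yyy}(w,v_i,v_i')=0\quad(w\in K),\qquad\sum_ib(v_i,v_i')\ne0 .$$
Define
$$G\big(x,y,(v_i),(v_i')\big)=\Big(f_y(x,y),\ \sum_if_{yy}(x,y)(v_i,v_i')\Big).$$
At our point $G=0$. The tangent vectors whose $y$ component lies in $K$ form a subspace of codimension at most $n-k-1$. On this subspace,
$$dG=\Big(f_{yx}\xi,\ \sum_if_{xyy}(\xi,v_i,v_i')\Big),$$
where $\xi$ is the $x$ component. By (1) and the choice of the $v_i,v_i'$, this expression is injective in $\xi$.

Cover $\Lambda$ by countably many local models. In each, decompose the points under consideration into countably many relatively compact sets on which this injectivity is uniform. Lemma 4 applies to each set with $\nu=n-k-1$. Hence $\dim_H\Sigma_k\le n-k-1$. ∎

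## References

* [AAC] G. Alberti, L. Ambrosio, P. Cannarsa, *On the singularities of convex functions*, Manuscripta Math. 76 (1992), 421–435.
* [AG] P. Angulo Ardoy, L. Guijarro, *Cut and singular loci up to codimension 3*, Ann. Inst. Fourier 61 (2011), 1655–1681; arXiv:0806.2229.
* [AG2] P. Angulo Ardoy, L. Guijarro, *Balanced split sets and Hamilton–Jacobi equations*, Calc. Var. PDE 40 (2011); arXiv:0807.2046.
* [BP] A. Bhowmick, S. Prasad, *On the focal locus of submanifolds of a Finsler manifold*, arXiv:2409.02643.
* [CM] G. Crasta, A. Malusa, *The distance function from the boundary in a Minkowski space*, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0612226.
* [CMS] P. Cannarsa, A. Mennucci, C. Sinestrari, *Regularity results for solutions of a class of Hamilton–Jacobi equations*, Arch. Rational Mech. Anal. 140 (1997), 197–223.
* [CR] M. Castelpietra, L. Rifford, *Regularity properties of the distance functions to conjugate and cut loci for viscosity solutions of Hamilton–Jacobi equations and applications in Riemannian geometry*, ESAIM COCV 16 (2010), 695–718.
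* [F] K. Falconer, *Fractal Geometry*, Wiley, 1990.
* [IT] J. Itoh, M. Tanaka, *The dimension of a cut locus on a smooth Riemannian manifold*, Tohoku Math. J. 50 (1998), 571–575.
* [LN] Y. Y. Li, L. Nirenberg, *The distance function to the boundary, Finsler geometry, and the singular set of viscosity solutions of some Hamilton–Jacobi equations*, Comm. Pure Appl. Math. 58 (2005), 85–146.
* [Me] A. Mennucci, *Regularity and variationality of solutions to Hamilton–Jacobi equations. Part I*, ESAIM COCV 10 (2004), 426–451; errata, 13 (2007), 413–417.
* [MM] C. Mantegazza, A. Mennucci, *Hamilton–Jacobi equations and distance functions on Riemannian manifolds*, Appl. Math. Optim. 47 (2003), 1–25.
* [Sc] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, Cambridge Univ. Press, 1993.
* [vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge Univ. Press, 1998.
* [Y] Y. Yomdin, *The geometry of critical and near-critical values of differentiable mappings*, Math. Ann. 264 (1983), 495–515.
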